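\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\| #1\|}
\newcommand{\WF}{W\!F}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{ass}{Assumption A}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{A Direct Proof of Semiclassical Singularity Propagation
for Long-Range Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nakamura's characterization of the wave front set
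of solutions to Schr\"odinger equations with a long-range metric and a
subquadratic potential. Symbols are estimated in the initial coordinates of
the classical flow. An Egorov theorem for the propagator itself then follows
from Gronwall's inequality, Taylor's formula and the Hilbert--Schmidt bound,
without scattering theory. The characterization by a modified free
propagator is recovered as a consequence.
\end{abstract}

\section{Introduction}

We study the operator
\[
H=-\frac12\sum_{j,l=1}^n\pa_{x_j}a_{jl}(x)\pa_{x_l}+V(x)
\quad\text{on }L^2(\re^n),\quad n\ge1,
\]
whose coefficients are real and smooth and satisfy the following condition.

\begin{ass}
The matrix $(a_{jl}(x))$ is symmetric and positive definite at every point.
For some $\mu>0$ and all multi-indices $\alpha$,
\[
|\pa_x^\alpha(a_{jl}(x)-\delta_{jl})|\le C_\alpha\jap{x}^{-\mu-|\alpha|},
\qquad
|\pa_x^\alpha V(x)|\le C_\alpha\jap{x}^{2-\mu-|\alpha|}.
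\]
\end{ass}

As usual, $H$ also stands for the closure of this operator on
$C_0^\infty(\re^n)$, which is self-adjoint. For $u_0\in L^2(\re^n)$ we put
$u(t)=e^{-itH}u_0$. The associated classical Hamiltonians are
\[
k(x,\xi)=\frac12\sum_{j,l}a_{jl}(x)\xi_j\xi_l,\qquad
p(x,\xi)=k(x,\xi)+V(x),
\]
and their flows are written $\exp tH_k$ and $\exp tH_p$.

\begin{defn}
A point $(x,\xi)$ is \emph{backward nontrapping} if the position component
of $\exp tH_k(x,\xi)$ tends to infinity as $t\to-\infty$. The set of these
points is denoted by $\cN$.
\end{defn}

The set $\cN$ does not meet $\{\xi=0\}$, and it is open by
Proposition~\ref{escape}. We write $a(x,D_x)$ for the Weyl quantization of
$a$, and $a_h(x,\xi)=a(x,h\xi)$. Our purpose is to give a simple proof of
the main theorem of Nakamura~\cite{N}.

\begin{thm}\label{main}
Under Assumption~A, let $t_0>0$ and $(x_0,\xi_0)\in\cN$. Then
$(x_0,\xi_0)\notin\WF(u(t_0))$ if and only if
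\begin{equation}\label{test}
\norm{(a_h\circ\exp t_0H_p)(x,D_x)u_0}=O(h^\infty),\qquad h\to0,
\end{equation}
for some $a\in C_0^\infty(\cN)$ with $a(x_0,\xi_0)\ne0$. In that case
\eqref{test} holds for every $a$ supported sufficiently close to
$(x_0,\xi_0)$.
\end{thm}

\begin{rem}
The statement in \cite{N} writes $a\in C_0^\infty(\re^{2n})$, and its proof
takes $a$ supported in a small neighborhood of $(x_0,\xi_0)$; see
\cite[Subsection~3.4]{N}. We understand the theorem in that sense, and we
allow any compact support in $\cN$. Symbols whose support leaves $\cN$ are
treated neither there nor here. Other points of phase space may be trapped.
\end{rem}

The introduction of \cite{N} observes that Theorem~\ref{main} would follow
from an Egorov theorem for $e^{-itH}$, but sets this approach aside because
it calls for a suitable symbol class. Indeed, $\pa_\xi$ does not improve the
symbol in \eqref{test}, so the usual calculus has no small parameter. We
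carry out the direct approach by means of two observations.

First, the symbol class can be defined by the flow. After rescaling, the
backward flow $(y,\eta)=\Phi_s(x,\xi)$ runs for $0\le s\le t_0/h$, and we
use the symbols $b=f\circ\Phi_s^{-1}$ with $f$ bounded in $C_0^\infty$.
Because the flow is canonical,
\[
(\pa_{x_j}b)\circ\Phi_s=\{\eta_j,f\},\qquad
(\pa_{\xi_j}b)\circ\Phi_s=-\{y_j,f\}.
\]
Hence no estimate of the inverse flow is needed. A derivative in $x$ costs
nothing, and a derivative in $\xi$ costs a factor $1+s$.

Second, we only have to compose these symbols with $H$. In that composition
each $\xi$-derivative of $b$ comes with an $x$-derivative of a coefficient
of $H$, which returns the factor $1+s$, since $\jap{y}$ is comparable to
$1+s$. So every order gains a full power of $h$. The first correction to the
Poisson bracket has size $h^2$, which is still small after a time $t_0/h$.
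The resulting identity, Proposition~\ref{egorov}, gives both implications of
Theorem~\ref{main}.

Nakamura deduces Theorem~\ref{main} from a second characterization, which we
obtain in the opposite order. Fix a large $R$, and let $W(t,\xi)$,
$-t_0\le t\le0$, be the real smooth function which, for large $|\xi|$,
solves
\begin{equation}\label{HJ}
\pa_tW=p(\pa_\xi W,\xi),\qquad W(0,\xi)=-R|\xi|
\end{equation}
by the method of characteristics (Subsection~\ref{subHJ}). Its values for
bounded $\xi$ affect $e^{iW(t,D_x)}u_0$ only by a smooth function.

\begin{thm}\label{second}
In the setting of Theorem~\ref{main}, let
$(x^\lambda,\xi^\lambda)=\exp(-t_0H_p)(x_0,\lambda\xi_0)$. The limits
\[
z_-=\lim_{\lambda\to+\infty}
\bigl(x^\lambda-\pa_\xi W(-t_0,\xi^\lambda)\bigr),\qquad
\xi_-=\lim_{\lambda\to+\infty}\lambda^{-1}\xi^\lambda
\]
exist, and $(x_0,\xi_0)\in\WF(u(t_0))$ if and only if
$(z_-,\xi_-)\in\WF(e^{iW(-t_0,D_x)}u_0)$.
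\end{thm}

The proof of Theorem~\ref{main} in \cite{N} requires the function $W$, the
convergence with all derivatives and the local invertibility of the map
$(x_0,\xi_0)\mapsto(z_-,\xi_-)$, and a calculus with time-dependent weights
for $e^{iW}He^{-iW}$. Our proof of Theorem~\ref{main} uses none of these.
Even for Theorem~\ref{second}, we need the limit only at one point, and we
never conjugate $H$ by $e^{iW}$.

Microlocal smoothing along nontrapping geodesics was proved by Craig,
Kappeler and Strauss \cite{CKS}, and refined by Wunsch \cite{W} and Nakamura
\cite{N1}. Characterizations of the wave front set were given by Hassell and
Wunsch \cite{HW} for scattering metrics, and by Nakamura for $\mu>1$
\cite{N2} and then for $\mu>0$ \cite{N}. The long-range works of Martinez,
Nakamura and Sordoni \cite{MNS} on analytic singularities and of Horie and
Nakamura \cite{HN} also rely on modified free evolutions. Wave packet
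transforms were used by Kato and Ito \cite{KI} for the flat metric, and by
Kato, Ogawa and Yoneyama \cite{KOY} for $\mu>1$. Fujii and Ito \cite{FI}
recently adapted the method of \cite{N2} to spacetime singularities in the
short-range case.

The iteration in our Egorov theorem is the classical one. For long times it
was developed by Bouzouina and Robert \cite{BR}; see also Castella
\cite[Section~6.2]{C} for polynomially large times, Guedes Bonthonneau
\cite{G} for an improved Ehrenfest time, and Prouff \cite{P} for a Dyson
series in the Weyl--H\"ormander calculus. From \cite{N} we take the scaling,
the convexity argument in Proposition~\ref{escape}, the choice of $W$, and
the use of momentum space kernels in Subsection~\ref{sublast}. No result of
these papers is assumed. What we add is the way of estimating the symbols,
which reduces the whole argument to elementary steps.

Section~2 contains the classical estimates and Section~3 the proofs of the
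theorems. Theorem~\ref{main} depends only on Subsections 2.1, 2.2 and
3.1--3.3.

We assume $0<\mu<1$, which is no loss of generality, and we fix $t_0>0$.
We write $a^w=a_h(x,D_x)$ and
$\{f,g\}=\pa_\xi f\cdot\pa_xg-\pa_xf\cdot\pa_\xi g$. For operators, $O(h^N)$
refers to the operator norm on $L^2(\re^n)$. A family of symbols is called
\emph{bounded} if the supports lie in a fixed compact set and each
derivative is uniformly bounded.

\section{Estimates for the Hamilton flow}

\subsection{Scaling and escape to infinity}

For $0\le h\le1$ we set $p_h=k+h^2V$ and
\[
(y(s),\eta(s))=\Phi_s(x,\xi)=\exp(-sH_{p_h})(x,\xi),\qquad
s\in I_h=[0,t_0/h],
\]
where $I_0=[0,\infty)$. For $h>0$, Hamilton's equations give
\begin{equation}\label{scale}
\exp(-hsH_p)(x,\xi/h)=(y(s),\eta(s)/h).
\end{equation}
Thus the operator in \eqref{test} is
\begin{equation}\label{B}
(a_h\circ\exp t_0H_p)(x,D_x)=(a\circ\Phi_T^{-1})^w,\qquad T=t_0/h.
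\end{equation}
We write the equations of motion as
\begin{equation}\label{motion}
\dot y=-\eta+F(y,\eta),\quad \dot\eta=G(y,\eta),\qquad
F=\xi-\pa_\xi k,\quad G=\pa_xp_h.
\end{equation}
In any region where $h\jap{x}+|\xi|$ is bounded, Assumption~A yields
\begin{equation}\label{FG}
|\pa_x^\alpha\pa_\xi^\beta F|+\jap{x}\,|\pa_x^\alpha\pa_\xi^\beta G|
\le C_{\alpha\beta}\jap{x}^{-\mu-|\alpha|},
\end{equation}
because $h^2\jap{x}^2\le C$ there.

\begin{prop}\label{escape}
The set $\cN$ is open. If $K\subset\cN$ is compact, there are $h_0,C>0$
such that, for $(x,\xi)\in K$, $0\le h\le h_0$ and $s\in I_h$,
\[
C^{-1}\le|\eta(s)|\le C,\qquad C^{-1}(1+s)\le\jap{y(s)}\le C(1+s).
\]
\end{prop}

\begin{proof}
Note that $k$ is uniformly comparable to $|\xi|^2$. For bounded initial
data, conservation of $p_h$ gives $|\dot y|\le C|\eta|\le C'(1+h|y|)$. By
Gronwall's inequality the flow is complete, and $\jap{y}\le C(1+s)$ on
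$I_h$. In particular $h\jap{y}\le C$, so $h^2V(y)=O(h^\mu)$ and
$k(y,\eta)=k(x,\xi)+O(h^\mu)$.

Now let $(x,\xi)$ be close to a point $\rho\in\cN$, and let $h$ be small.
The last identity gives the bounds on $\eta$. By \eqref{motion} and
\eqref{FG}, $\dot y=-\eta+O(\jap{y}^{-\mu})$ and
$\ddot y=O(\jap{y}^{-1-\mu})$. Hence there are $c,R_0>0$ such that
\[
\frac{d^2}{ds^2}|y|^2=2|\eta|^2+O(\jap{y}^{-\mu})\ge2c
\quad\text{whenever }|y|\ge R_0.
\]
For $h=0$ the trajectory from $\rho$ escapes, so at some time $s_0$ it
satisfies $|y|>R_0$ and $\frac{d}{ds}|y|^2>0$. These two inequalities
persist for $(x,\xi,h)$ near $(\rho,0)$. From $s_0$ on, $|y|^2$ then remains
increasing and convex, and $|y(s)|^2\ge R_0^2+c(s-s_0)^2$. This is the lower
bound near $\rho$, and the case $h=0$ shows that $\cN$ is open. Finitely
many such neighborhoods cover $K$.
\end{proof}

\subsection{Derivatives of the flow}

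\begin{prop}\label{deriv}
In the range of Proposition~\ref{escape}, for every $\gamma$,
\[
|\pa_{x,\xi}^\gamma y(s)|\le C_\gamma(1+s),\qquad
|\pa_{x,\xi}^\gamma\eta(s)|\le C_\gamma.
\]
\end{prop}

\begin{proof}
Put $q=\eta+y/(1+s)$ and $Z=(q,\eta)$. We have to show that all derivatives
of $Z$ are bounded. In these variables \eqref{motion} reads
\[
\dot Z=-\frac{(q,0)}{1+s}+E(s,Z),\qquad
E=\Bigl(G+\frac{F}{1+s},\,G\Bigr),
\]
with $F$ and $G$ evaluated at $((1+s)(q-\eta),\eta)$. By \eqref{FG} and
Proposition~\ref{escape}, $Z$ is bounded, and every $Z$-derivative of $E$ is
$O((1+s)^{-1-\mu})$ along the trajectory.

Suppose that the derivatives of $Z$ of order less than $|\gamma|$ are
bounded. Apply $\pa^\gamma=\pa^\gamma_{x,\xi}$ to the equation and take the
scalar product with $\pa^\gamma Z$. The linear term contributes
$-|\pa^\gamma q|^2/(1+s)\le0$, so the chain rule gives
\[
\frac{d}{ds}|\pa^\gamma Z|^2\le C(1+s)^{-1-\mu}\bigl(1+|\pa^\gamma Z|^2\bigr).
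\]
The coefficient is integrable, and Gronwall's inequality completes the
induction.
\end{proof}

\subsection{The Hamilton--Jacobi equation and asymptotic data}\label{subHJ}

This subsection is needed only for Theorem~\ref{second}. We write
$\hat\zeta=\zeta/|\zeta|$.

\begin{prop}\label{W}
If $R$ is large enough, there is a real
$W\in C^\infty([-t_0,0]\times\re^n)$ satisfying \eqref{HJ} for $|\xi|\ge4R$,
with the following properties. Put
$\omega(s,\xi)=(\pa_\xi W)(-hs,\xi/h)$. For $\xi$ in a compact subset of
$\re^n\setminus\{0\}$, small $h>0$ and $s\in I_h$,
\begin{equation}\label{graph}
(\omega(s,\xi),\xi)=\Phi_s(-R\hat\zeta,\zeta),\qquad
|\pa_\xi^\alpha\omega(s,\xi)|\le C_\alpha(1+s),
\end{equation}
where the points $(-R\hat\zeta,\zeta)$ lie in a fixed compact subset of
$\cN$. For fixed $s$, $\omega(s,\xi)$ converges locally uniformly in
$\xi\neq0$ as $h\to0$.
\end{prop}

\begin{proof}
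Consider $(y,\eta)=\Phi_s(-R\hat\zeta,\zeta)$ at $|\zeta|=1$, with
$0\le h\le1/R$. As long as $|\eta-\zeta|\le1/2$ and
$|y+(R+s)\zeta|\le(R+s)/2$, the estimate \eqref{FG} applies with constants
independent of $R$. Integrating \eqref{motion} gives
\[
|\eta-\zeta|\le CR^{-\mu},\qquad |y+(R+s)\zeta|\le CR^{-\mu}s.
\]
For large $R$ these improve the assumed bounds, so they hold on all of
$I_h$. Taking $h=0$ and using the homogeneity of $k$, we see that
$(-R\hat\zeta,\zeta)\in\cN$ for every $\zeta\ne0$.

Next repeat the proof of Proposition~\ref{deriv} with $R+s$ in place of
$1+s$. The initial value $Z(0)=(\zeta-\hat\zeta,\zeta)$ does not depend on
$R$, so $\pa_\zeta Z=O(1)$ uniformly in $R$. It follows that
$\pa_\zeta\dot\eta=O((R+s)^{-1-\mu})$ and $|\pa_\zeta\eta-I|\le CR^{-\mu}$.

Let $\Lambda_t(\zeta)$ be the momentum component of
$\exp tH_p(-R\hat\zeta,\zeta)$. By \eqref{scale} with $h=1/|\zeta|$, we have
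shown that, for $|\zeta|\ge R$ and $-t_0\le t\le0$,
\[
|\Lambda_t(\zeta)-\zeta|\le CR^{-\mu}|\zeta|,\qquad
|\pa_\zeta\Lambda_t-I|\le CR^{-\mu}.
\]
Take a smooth $\chi$ which is $0$ near $\{|\zeta|\le1\}$ and $1$ on
$\{|\zeta|\ge2\}$. For large $R$ the map
$\zeta+\chi(\zeta/R)(\Lambda_t(\zeta)-\zeta)$ has Jacobian matrix within
$1/2$ of $I$, so it is a diffeomorphism of $\re^n$ with $2$-Lipschitz
inverse. Consequently each $\xi$ with $|\xi|>3R$ equals $\Lambda_t(\zeta)$
for a unique $\zeta$ with $|\zeta|>2R$. This $\zeta$ is smooth in $(t,\xi)$,
and $|\zeta|$ is comparable to $|\xi|$.

The method of characteristics (see \cite[Section~XI.9]{RS}) therefore solves
\eqref{HJ} on $\{|\xi|>3R\}$. The solution is $-R|\zeta|$ plus the integral
of $p\,dt+x\cdot d\xi$ along the trajectory from $(-R\hat\zeta,\zeta)$, and
it satisfies $(\pa_\xi W(t,\xi),\xi)=\exp tH_p(-R\hat\zeta,\zeta)$. We extend
$W$ to all $\xi$ by a cutoff, keeping its values for $|\xi|\ge4R$.

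Now fix $R$. Rescaling gives the identity in \eqref{graph}. By
Proposition~\ref{deriv} the rescaled map $\zeta\mapsto\eta$ has bounded
derivatives. Its inverse is uniformly Lipschitz, and so has bounded
derivatives too. The bound on $\pa_\xi^\alpha\omega$ thus follows from the
bounds on $y$. Finally, for fixed $s$ the maps $\Phi_s$ converge locally
uniformly as $h\to0$. The uniform Lipschitz bound implies that the inverses
of $\zeta\mapsto\eta$ converge as well, and hence so does $\omega$.
\end{proof}

\begin{prop}\label{z}
Let $K\subset\cN$ be compact, $(y,\eta)=\Phi_s(x,\xi)$, and
$z(s)=y(s)-\omega(s,\eta(s))$. All $(x,\xi)$-derivatives of $z$ are bounded
on $K$, uniformly for small $h>0$ and $s\in I_h$. Moreover,
$(z(T),\eta(T))$ has a limit as $h\to0$.
\end{prop}

\begin{proof}
Since $\frac{d}{ds}(y+s\eta)=F+sG=O((1+s)^{-\mu})$, we have
$y=-s\eta+O((1+s)^{1-\mu})$. By \eqref{graph}, the same formula holds with
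$\omega(s,\eta)$ in place of $y$. As $|\eta|\ge C^{-1}$, the weight $\jap{x}$
is comparable to $1+s$ on the whole segment from $\omega(s,\eta)$ to $y$.
Now
\[
\dot z=-\eta+F(y,\eta)-\pa_s\omega-(\pa_\xi\omega)G(y,\eta).
\]
The right side vanishes if $y$ is replaced by $\omega(s,\eta)$, because
$z\equiv0$ on the trajectories in \eqref{graph}. Subtracting, we obtain
\[
\dot z=Mz,\qquad
M=\int_0^1\bigl(\pa_xF-(\pa_\xi\omega)\pa_xG\bigr)(y-\theta z,\eta)\,d\theta,
\]
where $\pa_\xi\omega$ is evaluated at $(s,\eta)$. By
Proposition~\ref{deriv} and \eqref{graph}, every $(x,\xi)$-derivative of
$y-\theta z$ is $O(1+s)$. So \eqref{FG} shows that $M$ and all its
$(x,\xi)$-derivatives are $O((1+s)^{-1-\mu})$. Since $z(0)=x+R\hat\xi$,
Gronwall's inequality and induction give the bounds on $z$.

It follows that $|\dot z|+|\dot\eta|\le C(1+s)^{-1-\mu}$, and therefore
\[
(z,\eta)(T)=(z,\eta)(s)+O((1+s)^{-\mu}),\qquad s\le T,
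\]
uniformly in $h$. For each fixed $s$ the first term on the right converges
as $h\to0$. Hence the left side satisfies the Cauchy criterion.
\end{proof}

By \eqref{scale} with $h=1/\lambda$, the limit at $(x_0,\xi_0)$ is the point
$(z_-,\xi_-)$ of Theorem~\ref{second}, and $\xi_-\ne0$. It equals
$\lim_{s\to\infty}\lim_{h\to0}(z,\eta)(s)$, so for given $R$ it depends
neither on $t_0$ nor on $V$.

\section{Proofs of the theorems}

\subsection{Symbols carried by the flow}

Fix a compact set $K\subset\cN$, and let $0<h\le h_0$ and $s\in I_h$. Let
$\cA$ be the space of bounded families $f=f(h,s;x,\xi)$ of real symbols
supported in $K$, continuous in $s$ with values in $C^\infty$. We set
\[
\cB=\{f\circ\Phi_s^{-1}\mid f\in\cA\}.
\]
The flow preserves volume. Estimating the operator norm by the
Hilbert--Schmidt norm, we get
\begin{equation}\label{HS}
\norm{b^w}\le\norm{b^w}_{HS}=(2\pi h)^{-n/2}\norm{b}_{L^2}
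\le Ch^{-n/2},\qquad b\in\cB.
\end{equation}
This crude bound suffices, since we can expand to any order.

Below, $c$ denotes any of the functions $a_{jl}$, $\pa_{x_j}a_{jl}$ and
$h^2V$. They all satisfy
\begin{equation}\label{c}
|\pa^\alpha c(x)|\le C_\alpha\jap{hx}^2\jap{x}^{-|\alpha|},\qquad x\in\re^n.
\end{equation}

\begin{lem}\label{class}
The space $\cB$ is preserved by $\pa_{x_j}$, by $(1+s)^{-1}\pa_{\xi_j}$, and
by multiplication by $\xi_j$ or by $(1+s)^{|\alpha|}\pa^\alpha c(x)$.
\end{lem}

\begin{proof}
Let $b=f\circ\Phi_s^{-1}$. We have $\pa_{x_j}b=\{\xi_j,b\}$ and
$\pa_{\xi_j}b=-\{x_j,b\}$, and $\Phi_s$ preserves Poisson brackets. Hence
\begin{equation}\label{bracket}
(\pa_{x_j}b)\circ\Phi_s=\{\eta_j,f\},\qquad
(\pa_{\xi_j}b)\circ\Phi_s=-\{y_j,f\}.
\end{equation}
Proposition~\ref{deriv} now gives the first three assertions. For the last
one, differentiate $(\pa^\alpha c)(y)$ with respect to the initial point.
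By \eqref{c} and Proposition~\ref{escape}, each additional derivative of $c$
gains $(1+s)^{-1}$, while the accompanying derivative of $y$ is $O(1+s)$.
So all derivatives of $(\pa^\alpha c)(y)$ are $O((1+s)^{-|\alpha|})$ on $K$.
\end{proof}

\subsection{The commutator with $H$}

\begin{lem}\label{comm}
For $b\in\cB$ and any $N$ there is $\tilde b\in\cB$ such that, uniformly in
$s\in I_h$,
\[
ih[H,b^w]=\bigl(\{p_h,b\}+h^2\tilde b\bigr)^w+O(h^N).
\]
\end{lem}

\begin{proof}
We first show that, for all $b\in\cB$ and $N$,
\begin{equation}\label{taylor}
c\,b^w=\sum_{|\alpha|<N}\frac{(ih/2)^{|\alpha|}}{\alpha!}
\bigl(\pa^\alpha c\;\pa_\xi^\alpha b\bigr)^w+O(h^{N-n/2}).
\end{equation}
The integral kernel of $b^w$ at $(m+\sigma/2,m-\sigma/2)$ is
\[
\kappa(m,\sigma)=(2\pi h)^{-n}\int e^{i\sigma\cdot\xi/h}b(m,\xi)\,d\xi,
\]
and $\sigma^\alpha\kappa$ is the kernel of $((ih\pa_\xi)^\alpha b)^w$. The
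kernel of $c\,b^w$ is $c(m+\sigma/2)\kappa$, and the Taylor polynomial of $c$
at $m$ produces the sum in \eqref{taylor}. On the support of $\kappa$,
$\jap{m}$ is comparable to $1+s$ and $\jap{hm}\le C$. By \eqref{c} and
Peetre's inequality, the Taylor remainder there is at most
\[
C(1+s)^{-N}|\sigma|^N\jap{\sigma}^{N+2}
\le C'(1+s)^{-N}\bigl(|\sigma|^N+|\sigma|^{2N+2}\bigr).
\]
On the other hand, Lemma~\ref{class} and \eqref{HS} give
$\norm{\sigma^\alpha\kappa}_{L^2}\le C_\alpha h^{-n/2}(h(1+s))^{|\alpha|}$.
Since $h(1+s)$ is bounded, the error in \eqref{taylor} has Hilbert--Schmidt
norm $O(h^{N-n/2})$, as claimed.

Next, we have the exact identities
\begin{gather*}
hD_j\,b^w=\bigl(\xi_jb-\tfrac{ih}2\pa_{x_j}b\bigr)^w,\\
h^2H=\frac12\sum_{j,l}a_{jl}\,hD_j\,hD_l
-\frac{ih}2\sum_{j,l}(\pa_{x_j}a_{jl})\,hD_l+h^2V.
\end{gather*}
We combine them with \eqref{taylor}, treating $h^2V$ as a coefficient $c$.
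Each remaining factor $h$ comes with a factor $i$, and
$\pa^\alpha c\,\pa_\xi^\alpha$ preserves $\cB$ by Lemma~\ref{class}. Using
\eqref{HS} to discard the higher terms, we find
\begin{equation}\label{product}
h^2H\,b^w=\sum_{\nu<N}(ih)^\nu b_\nu^w+O(h^{N-n/2}),\qquad b_\nu\in\cB,
\end{equation}
where the $b_\nu$ are real and
\begin{align*}
b_1&=-\frac12\pa_\xi k\cdot\pa_xb
+\frac14\sum_{j,l}\pa_xa_{jl}\cdot\pa_\xi(\xi_j\xi_lb)
-\frac12\sum_{j,l}(\pa_{x_j}a_{jl})\xi_lb
+\frac{h^2}2\pa_xV\cdot\pa_\xi b\\
&=-\frac12\{p_h,b\}.
\end{align*}
Real Weyl symbols give self-adjoint operators. When we subtract from
\eqref{product} its adjoint, the even terms therefore cancel, and
\[
ih[H,b^w]=\bigl(-2b_1+2h^2b_3-2h^4b_5+\cdots\bigr)^w+O(h^{N-1-n/2}),
\]
with a finite sum on the right. As $N$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The Egorov theorem and the proof of Theorem~\ref{main}}

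\begin{prop}\label{egorov}
Let $a\in C_0^\infty(\cN)$. For each $N$ there is a bounded family $r$ of
symbols supported in $\supp a$ such that
\[
e^{-it_0H}\,(a_h\circ\exp t_0H_p)(x,D_x)\,e^{it_0H}=(a+hr)^w+O(h^N).
\]
\end{prop}

\begin{proof}
By linearity we may assume that $a$ is real. Take $K=\supp a$, and for
$f\in\cA$ put
\[
U_s[f]=e^{-ihsH}\,(f\circ\Phi_s^{-1})^w\,e^{ihsH}.
\]
Suppose that $f$ is $C^1$ in $s$. The operator in the middle has a Schwartz
kernel, and $\mathcal S(\re^n)$ lies in the domain of $H$, so we may
differentiate in $s$. For $b=f\circ\Phi_s^{-1}$ we have
$\pa_sb=\{p_h,b\}+\dot f\circ\Phi_s^{-1}$. The bracket cancels against the
one in Lemma~\ref{comm}, and with $\tilde f=\tilde b\circ\Phi_s\in\cA$ we
obtain
\begin{equation}\label{heis}
\frac{d}{ds}U_s[f]=U_s[\dot f-h^2\tilde f]+O(h^N).
\end{equation}
Define successively
\[
f_0=a,\qquad f_{j+1}(s)=-h\int_s^T\tilde f_j(s')\,ds'.
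\]
These belong to $\cA$, because $hT=t_0$. Since $\dot f_{j+1}=h\tilde f_j$,
the identities \eqref{heis} telescope for $f=\sum_{j=0}^Nh^jf_j$:
\[
\frac{d}{ds}U_s[f]=-h^{N+2}U_s[\tilde f_N]+O(h^N)=O(h^{N-n/2}).
\]
Integration over $[0,T]$ gives $U_T[f]=U_0[f]+O(h^{N-1-n/2})$. Here
$f(T)=a$, and $f(0)=a+hr$ with $r$ bounded and supported in $K$. In view of
\eqref{B}, and since $N$ is arbitrary, this is the assertion.
\end{proof}

We recall two standard facts; see \cite{M} and \cite[Appendix~E.2]{DZ}. Let
$v\in L^2(\re^n)$, and let $\rho$ be a point of phase space with nonzero
momentum. First, $\rho\notin\WF(v)$ if and only if
$\norm{\chi^wv}=O(h^\infty)$ for some $\chi\in C_0^\infty$ with
$\chi(\rho)\ne0$. Second, let $\chi$ and $g$ be bounded families, with
$\chi$ supported in a fixed compact set and $|g|$ bounded below by a
positive constant on a fixed neighborhood of that set. Then the elliptic
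estimate $\norm{\chi^wv}\le C\norm{g^wv}+O(h^\infty)$ holds. Together these
give:
\begin{enumerate}
\item[(W1)] If $\rho\notin\WF(v)$, there is a neighborhood of $\rho$ such
that $\norm{g^wv}=O(h^\infty)$ for every bounded family $g$ supported in it.
\item[(W2)] Fix $\delta>0$ and a neighborhood of $\rho$. Suppose that for
every $N$ there is a bounded family $g$ with $\norm{g^wv}=O(h^N)$ and with
$|g|\ge\delta$ on that neighborhood for small $h$. Then $\rho\notin\WF(v)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply the identity of Proposition~\ref{egorov} to $u(t_0)$. By unitarity,
for every $N$,
\[
\norm{(a_h\circ\exp t_0H_p)(x,D_x)u_0}=\norm{(a+hr)^wu(t_0)}+O(h^N).
\]
If $(x_0,\xi_0)\notin\WF(u(t_0))$, then (W1) gives \eqref{test} for every
$a$ supported close enough to $(x_0,\xi_0)$. Conversely, suppose that
\eqref{test} holds and $a(x_0,\xi_0)\ne0$. Then (W2) applies with $g=a+hr$,
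and $(x_0,\xi_0)\notin\WF(u(t_0))$.
\end{proof}

\subsection{Proof of Theorem~\ref{second}}\label{sublast}

Let $K\subset\cN$ be a closed ball centered at $(x_0,\xi_0)$, and let $a$ be
a symbol supported in $K$ with $a(x_0,\xi_0)\neq0$. Put
$W_h(\xi)=hW(-t_0,\xi/h)$, so that $\pa_\xi W_h=\omega(T,\cdot)$. The map
\[
\Psi:(x,\xi)\longmapsto(z(T),\eta(T))
\]
is $\Phi_T$ followed by $(x,\xi)\mapsto(x-\pa_\xi W_h(\xi),\xi)$. It is thus
a canonical diffeomorphism, and its derivatives on $K$ are bounded by
Propositions~\ref{deriv} and~\ref{z}. Iterating \eqref{bracket} with $\Psi$
in place of $\Phi_s$ shows that $g=a\circ\Psi^{-1}$ is a bounded family.
The operator in \eqref{test} is $b^w$, where
\[
b(x,\xi)=(a\circ\Phi_T^{-1})(x,\xi)=g(x-\pa_\xi W_h(\xi),\xi).
\]

We claim that for each $N$ there is a bounded family $r$, supported in
$\supp g$, such that
\begin{equation}\label{conj}
e^{iW(-t_0,D_x)}\,b^w\,e^{-iW(-t_0,D_x)}=(g+hr)^w+O(h^{N-n/2}).
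\end{equation}
Under the semiclassical Fourier transform, $e^{iW(-t_0,D_x)}$ becomes
multiplication by $e^{iW_h/h}$. Let
$\hat g(\sigma,m)=\int e^{-i\sigma\cdot x}g(x,m)\,dx$. In this representation
the kernel of $g^w$ at $(m+h\sigma/2,m-h\sigma/2)$ is $(2\pi h)^{-n}\hat g$,
and the kernel of the left side of \eqref{conj} is
$(2\pi h)^{-n}e^{i\phi}\hat g$, where
\[
\phi=\frac{W_h(m+h\sigma/2)-W_h(m-h\sigma/2)}{h}-\sigma\cdot\pa_\xi W_h(m).
\]
On the support of $\hat g$, $m$ stays in a compact subset of
$\re^n\setminus\{0\}$. Near this set $\pa^\alpha W_h=O(h^{-1})$ for
$|\alpha|\ge1$, by \eqref{graph}. The Taylor expansion of $\phi$ in $\sigma$
starts with the cubic terms. So, for $|h\sigma|\le\delta$ with $\delta$ small,
\[
\phi=hP(m,\sigma)+O(h^N|\sigma|^{N+2}),
\]
where $P$ is a real polynomial in $\sigma$ whose coefficients, with all
their $m$-derivatives, are bounded uniformly in $h$. Expanding the
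exponential, we get
\[
e^{i\phi}=1+hQ(m,\sigma)+O(h^N\jap{\sigma}^L)
\]
for some $L$ and a polynomial $Q$ with the same bounds. After increasing
$L$, this also holds for $|h\sigma|\ge\delta$, since $|e^{i\phi}|=1$. As
$\hat g$ decreases rapidly in $\sigma$, uniformly in $h$, the error term
contributes an operator of Hilbert--Schmidt norm $O(h^{N-n/2})$. This proves
\eqref{conj}, with $r=Q(\xi,D_x)g$.

Put $v=e^{iW(-t_0,D_x)}u_0$. By \eqref{conj},
\[
\norm{b^wu_0}=\norm{(g+hr)^wv}+O(h^{N-n/2}).
\]
By Proposition~\ref{z}, $\Psi(x_0,\xi_0)\to(z_-,\xi_-)$ as $h\to0$. The map
$\Psi$ is uniformly Lipschitz on $K$. Hence $\supp g$ lies in any prescribed
neighborhood of $(z_-,\xi_-)$ once $\supp a$ and $h$ are small enough. The
function $g$ is also uniformly Lipschitz, and it takes the value
$a(x_0,\xi_0)\neq0$ at $\Psi(x_0,\xi_0)$. Hence $|g|$ is bounded below on a
fixed neighborhood of $(z_-,\xi_-)$ for small $h$.

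Now choose the support of $a$ sufficiently small. By (W1) and (W2),
\eqref{test} is equivalent to $(z_-,\xi_-)\notin\WF(v)$. By
Theorem~\ref{main}, it is also equivalent to
$(x_0,\xi_0)\notin\WF(u(t_0))$. \qed

\end{document}
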